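\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\bf\Large Integral characteristic classes and $\Q/\Z$-torsion\\[2pt]
in the third homology of discrete diffeomorphism groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of Nosaka's theorem that $(\Q/\Z)^2$ embeds in the
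third homology of the discrete groups of volume-preserving and of strict
contact diffeomorphisms of $S^3$, and of his companion theorems on
spherical space forms and symplectic manifolds. The proof applies the
Bockstein sequence to integral characteristic classes that vanish
rationally on flat bundles. It uses no information about the topology of
diffeomorphism groups, and it therefore also covers the symplectomorphism
group of $\C P^n$ for every $n$.
\end{abstract}

\begin{center}
{\bf MSC 2020}\\
57R20, 57R32, 57S05, 58D05, 20J06
\end{center}

\tableofcontents

\section{Introduction}\label{sec:intro}

The cohomology of a diffeomorphism group with the discrete topology
consists of the characteristic classes of flat bundles. Much of what is
known about it concerns real coefficients, which do not see torsion in
homology. Nosaka \cite{Nos} found copies of $\Q/\Z$ in the third integral
homology of several such groups. He obtained them by constructing locally
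smooth $3$-cocycles on Fr\'echet--Lie groups. His construction depends on
the homotopy types of these groups, and thus on the Smale conjecture, its
extension to spherical space forms, and Gromov's work on symplectic
$4$-manifolds.

The purpose of this paper is to derive the same conclusions from
elementary properties of characteristic classes.

For a differential form $\lambda$ on a manifold $M$, let
$\Diff_\lambda(M)$ be the \emph{discrete} group of all diffeomorphisms
that preserve $\lambda$. The integral homology of a group $G$ is written
$H_*^{\gr}(G)$. Let $\mu\subset\U(1)$ be the group of all roots of unity;
then $H_3^{\gr}(\mu)\cong\Q/\Z$ (see Lemma~\ref{lem:detect}). On the unit
sphere $S^3\subset\C^2$ we have the standard volume form $v$, scaled to
have integral $1$, the standard contact form $\alpha_{\rm st}$, and two
actions of $\mu$:
\[
 \rho_1(t)(z,w)=(tz,w),\qquad \rho_2(t)(z,w)=(tz,tw).
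\]
The following statements contain Theorems~1.1--1.3 of \cite{Nos} and the
corollary there on strict contactomorphisms.

\begin{thm}[Sphere case]\label{main1}
Let $G$ be $\Diff_v(S^3)$ or $\Diff_{\alpha_{\rm st}}(S^3)$. Then
\[
 (\rho_1)_*+(\rho_2)_*:\
 H_3^{\gr}(\mu)\oplus H_3^{\gr}(\mu)\longrightarrow H_3^{\gr}(G)
\]
is injective. In particular, $\Q/\Z\oplus\Q/\Z$ embeds in $H_3^{\gr}(G)$.
\end{thm}

\begin{thm}[Spherical geometry]\label{main2}
For every finite subgroup $\Gamma\subset\SU(2)$, the group $\Q/\Z$ embeds
in $H_3^{\gr}\bigl(\Diff_v(\SU(2)/\Gamma)\bigr)$, where $v$ is the volume
form inherited from $\SU(2)\cong S^3$.
\end{thm}

\begin{thm}[Symplectic case]\label{main3}
Let $(M,\omega)$ be a closed connected symplectic manifold such that
$H^1(M;\R)=0$ and $[\omega]$ is a positive multiple of $c_1(M)$ in
$H^2(M;\R)$. If some nontrivial smooth circle action preserves $\omega$,
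then $\Q/\Z$ embeds in $H_3^{\gr}\bigl(\Diff_\omega(M)\bigr)$.

This applies to the Fubini--Study form $\omega_n$ on $\C P^n$ for every
$n\geq1$, and to $\omega_1\oplus\omega_1$ on $\C P^1\times\C P^1$.
\end{thm}

\noindent\textbf{Proof strategy.}
A class in $H^4(BG;\Z)$ that vanishes rationally is the Bockstein of a
homomorphism $H_3^{\gr}(G)\to\Q/\Z$. The restriction of this homomorphism
to $H_3^{\gr}(\mu)$ is determined by the restriction of the class to
$B\mu$. It is therefore enough to find integral characteristic classes
whose numbers vanish on flat bundles but which are nonzero for circle
actions. For $S^3$ we take the Euler class and a Pontryagin class, and for
symplectic manifolds a combination of fiber integrals of powers of $c_1$.
In both cases the vanishing comes from a count of degrees of differential
forms. Theorem~\ref{main2} follows from Theorem~\ref{main1} by lifting
diffeomorphisms to $S^3$.

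\medskip
\noindent\textbf{Relation to earlier work.}
The plan of detecting $\Q/\Z$ on compatible cyclic groups of rotations,
with two invariants in the case of $S^3$, is that of \cite{Nos}. Lifting a
rationally trivial class through the Bockstein is the topological part of
Cheeger--Simons theory \cite{CS}. Finite cyclic subgroups were used to
detect integral classes by Milnor \cite{Mil} for Lie groups made discrete,
and by Galatius and Randal-Williams \cite{GRW} for diffeomorphism groups
of spheres.

The vanishing phenomenon in Proposition~\ref{prop:vanish} is also known.
For volume-preserving flat sphere bundles, Maruyama lifted the Euler class
to a nonzero $\R/\Z$-valued class in \cite{Mar1}. In
\cite[Theorem~1.5]{Mar2} he proved that the real Pontryagin classes
vanish, using Bott's connection \cite{Bott} and averaging. We give a
direct proof, by the same mechanism, of the case we need. Since torsion is
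at issue, we need an \emph{integral} Pontryagin class, which
Lemma~\ref{lem:p} provides without the Smale conjecture.

Over $\R$, the class in Section~\ref{sec:symp} is a multiple of the
degree-four Hamiltonian class of Reznikov \cite{Rez}, who also studied
the associated secondary invariants. For such classes as fiber integrals,
see \cite{JK}. Flat symplectic bundles under the cohomological hypotheses
of Theorem~\ref{main3} were considered, in degree two, by Kasagawa
\cite{Kas}.

Our contribution is the observation that these ideas, applied to suitable
integral classes, prove the three theorems directly. We do not recover the
locally smooth cocycle representatives of \cite{Nos}, which carry more
information than the theorems require.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:detect} lists the classical tools and proves the
detection lemma. Theorems~\ref{main1} and~\ref{main2} are proved in
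Section~\ref{sec:sphere}, and Theorem~\ref{main3} in
Section~\ref{sec:symp}.

\medskip
\noindent\textbf{Conventions.}
Manifolds are smooth, closed, connected and oriented. Cohomology has
integer coefficients unless others are shown. A homomorphism of groups and
the induced map of classifying spaces have the same name.

\section{Flat bundles and the detection of $\Q/\Z$}\label{sec:detect}

\subsection{Review of fiber integration and flat bundles}\label{sec:review}

Let $\pi:E\to B$ be an oriented bundle whose fiber is a $d$-manifold.
Fiber integration $\pi_!:H^k(E)\to H^{k-d}(B)$ commutes with pullback of
bundles and with change of coefficients, and it satisfies
$\pi_!(\pi^*b\cdot a)=b\cdot\pi_!a$. For a smooth bundle over a manifold,
$\langle\pi_!a,[B]\rangle=\langle a,[E]\rangle$, and over $\R$ the map
$\pi_!$ is given by integrating forms along the fibers; see
\cite[Chapter~4]{Mor}. If the fiber is $S^3$, the Euler class
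$e\in H^4(B)$ fits into the exact Gysin sequence
\begin{equation}\label{eq:gysin}
 H^0(B)\xrightarrow{\ e\ }H^4(B)\xrightarrow{\ \pi^*\ }H^4(E)
 \xrightarrow{\ \pi_!\ }H^1(B).
\end{equation}
Apart from Chern--Weil theory and the usual spectral sequences, we need
two classical results.

\begin{fact}[{\cite{Thom}; for (ii) see also \cite[\S19]{MS}}]\label{fact}
\leavevmode
\begin{enumerate}
\item[(i)] The rational homology $H_4(B;\Q)$ of a CW complex $B$ is
spanned by the classes $f_*[X]$, where $f:X\to B$ is a map from a
$4$-manifold.
\item[(ii)] Every $4$-manifold $Y$ satisfies
$\langle p_1(TY),[Y]\rangle=3\sign(Y)$.
\end{enumerate}
\end{fact}

Let a discrete group $G$ act on a manifold $M$ by orientation-preserving
diffeomorphisms. The universal flat bundle and its vertical tangent bundle
are
\[
 \pi:E=EG\times_GM\longrightarrow BG,\qquad
 V=EG\times_GTM\longrightarrow E.
\]
For a map $f:X\to BG$ from a manifold, the pullback $E_X\to X$ is a smooth
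bundle; we keep the letters $\pi$ and $V$ for it. It has \emph{flat
charts} $U_i\times M$, whose transition maps are
$(y,m)\mapsto(y,g_{ij}(y)m)$ with $g_{ij}:U_i\cap U_j\to G$ locally
constant. Hence a closed $G$-invariant form $\lambda$ on $M$ defines a
closed form $\widetilde\lambda$ on $E_X$, equal in each flat chart to the
pullback of $\lambda$ from $M$.

\subsection{The detection lemma}

\begin{defn}
A class $c\in H^4(BG)$ is \emph{numerically trivial} if
$\langle f^*c,[X]\rangle=0$ for every map $f:X\to BG$ from a $4$-manifold.
\end{defn}

Let $L\to B\mu$ be the complex line bundle defined by $\mu\subset\U(1)$,
and put $x=c_1(L)\in H^2(B\mu)$.

\begin{lem}[Detection]\label{lem:detect}
There is an isomorphism $\varepsilon:H_3^{\gr}(\mu)\to\Q/\Z$ with the
following property. For every group $G$ and every numerically trivial
$c\in H^4(BG)$, there is a homomorphism $\widehat c:H_3^{\gr}(G)\to\Q/\Z$
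such that
\[
 \widehat c\circ\rho_*=k\varepsilon
 \quad\text{whenever $\rho:\mu\to G$ satisfies $\rho^*c=kx^2$ with $k\in\Z$.}
\]
\end{lem}

\begin{proof}
Since $\Q/\Z$ is divisible,
$H^3(BG;\Q/\Z)=\Hom(H_3^{\gr}(G),\Q/\Z)$. The Bockstein sequence thus reads
\[
 H^3(BG;\Q)\longrightarrow\Hom\bigl(H_3^{\gr}(G),\Q/\Z\bigr)
 \xrightarrow{\ \beta\ }H^4(BG)\longrightarrow H^4(BG;\Q).
\]
The outer terms vanish for the group $\mu_m$ of $m$th roots of unity. They
also vanish for $\mu=\bigcup_m\mu_m$, since homology commutes with direct
limits. So $\beta$ is bijective for these groups, and we may define
$\varepsilon=\beta^{-1}(x^2)$.

The restriction of $x^2$ generates $H^4(B\mu_m)\cong\Z/m$. The restriction
of $\varepsilon$ to $H_3^{\gr}(\mu_m)\cong\Z/m$ therefore has order $m$,
so it is an isomorphism onto $\frac1m\Z/\Z$. Passing to the direct limit
shows that $\varepsilon$ is an isomorphism.

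By Fact~\ref{fact}(i), a numerically trivial class $c$ vanishes in
$H^4(BG;\Q)$. Hence $c=\beta(\widehat c\,)$ for some $\widehat c$. If
$\rho^*c=kx^2$, then
$\beta(\widehat c\circ\rho_*)=kx^2=\beta(k\varepsilon)$, and $\beta$ is
injective for $\mu$.
\end{proof}

We shall also use the following remark. A subgroup of $\Q/\Z$ that is
killed by a nonzero integer equals $\frac1l\Z/\Z$ for some $l\geq1$, and
multiplication by $l$ identifies the quotient with $\Q/\Z$. Thus:
\begin{equation}\label{eq:finite}
 \parbox{0.82\textwidth}{if the kernel of a homomorphism $\Q/\Z\to A$ is
 killed by a nonzero integer, then its image is isomorphic to $\Q/\Z$.}
\end{equation}

\section{Applications to $\Diff_v(M)$}\label{sec:sphere}

\subsection{The Euler and Pontryagin classes}

Let $G$ be any subgroup of $\Diff_v(S^3)$, and let $e\in H^4(BG)$ be the
Euler class of the universal flat $S^3$-bundle $\pi:E\to BG$. By
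\eqref{eq:gysin}, $\pi^*e=0$.

\begin{lem}\label{lem:p}
There is a class $p\in H^4(BG)$ with $\pi^*p=p_1(V)$.
\end{lem}

\begin{proof}
By \eqref{eq:gysin}, we must show that
$\pi_!\,p_1(V)\in H^1(BG)=\Hom(G,\Z)$ is zero. The pullback of $E$ along a
loop in $BG$ is an $S^3$-bundle $Y\to S^1$, and $TY\cong V\oplus\R$. By
Fact~\ref{fact}(ii), the value of $\pi_!\,p_1(V)$ on this loop is
$3\sign(Y)$. This is zero because $H^2(Y;\R)=0$, by the Wang sequence.
\end{proof}

Fix such a class $p$.

\begin{prop}[{cf.~\cite{Mar1,Mar2}}]\label{prop:vanish}
The classes $e$ and $p$ are numerically trivial.
\end{prop}

\begin{proof}
Let $f:X\to BG$ be a map from a $4$-manifold. The closed form
$\widetilde v$ on $E_X$ has integral $1$ on each fiber. Hence, for every
$c\in H^4(X;\R)$,
\begin{equation}\label{eq:pair}
 \langle c,[X]\rangle
 =\bigl\langle\pi^*c\cdot[\widetilde v],[E_X]\bigr\rangle .
\end{equation}
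Taking $c=f^*e$ proves the claim for $e$.

For $p$ we use a Bott connection. Choose a connection on $TS^3$, and let
$\nabla^i$ be its pullback to $V$ over the flat chart $U_i\times S^3$. Put
$\nabla=\sum_i(\chi_i\circ\pi)\nabla^i$, where $\{\chi_i\}$ is a partition
of unity on $X$ subordinate to $\{U_i\}$. Along a slice $U_i\times\{m\}$,
the bundle $V$ is the product $U_i\times T_mS^3$. The transition maps
locally preserve the slices and the constant sections of $V$ along them.
These sections are therefore parallel for every $\nabla^j$ where it is
defined, and hence for $\nabla$. So $\nabla$ is flat on each slice, and its
first Pontryagin form $P$ restricts to zero on each slice.

In local coordinates $y_1,\dots,y_4$ on $U_i$ and $m_1,m_2,m_3$ on $S^3$,
this says that every term of $P$ contains some $dm_j$. But $\widetilde v$
is a multiple of $dm_1\wedge dm_2\wedge dm_3$, so $P\wedge\widetilde v=0$.
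Since $P$ represents $p_1(V)=\pi^*f^*p$, formula \eqref{eq:pair} gives
$\langle f^*p,[X]\rangle=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

\begin{proof}[Proof of Theorem~\ref{main1}]
The form $\alpha_{\rm st}$ is invariant under $\U(2)$, and
$\alpha_{\rm st}\wedge d\alpha_{\rm st}$ is a nonzero constant multiple of
$v$. In both cases, then, $\U(2)\subset G\subset\Diff_v(S^3)$. So $\rho_1$
and $\rho_2$ take values in $G$, and $e$ and $p$ are defined.

The action $\rho_1$ fixes the point $(0,1)$. This gives a map
$s:B\mu\to E$ with $\pi\circ s=\rho_1$ and $s^*V\cong L\oplus\R$.
Therefore
\[
 \rho_1^*e=s^*\pi^*e=0,\qquad
 \rho_1^*p=s^*p_1(V)=p_1(L\oplus\R)=x^2 .
\]
The pullback of $E$ by $\rho_2$ is the unit sphere bundle of $L\oplus L$,
so
\[
 \rho_2^*e=c_2(L\oplus L)=x^2 .
\]
Proposition~\ref{prop:vanish} and Lemma~\ref{lem:detect} now give
homomorphisms $\widehat e,\widehat p:H_3^{\gr}(G)\to\Q/\Z$ with
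\[
 \widehat e\circ(\rho_1)_*=0,\qquad
 \widehat e\circ(\rho_2)_*=\varepsilon,\qquad
 \widehat p\circ(\rho_1)_*=\varepsilon .
\]
Suppose that $(\rho_1)_*a+(\rho_2)_*b=0$. Applying $\widehat e$ gives
$b=0$, and then applying $\widehat p$ gives $a=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

\begin{proof}[Proof of Theorem~\ref{main2}]
The map $g\mapsto g^{-1}(1,0)$ identifies $\SU(2)/\Gamma$ with the
quotient $M$ of $S^3\subset\C^2$ by the linear action of $\Gamma$. Let $N$
be the normalizer of $\Gamma$ in $\Diff_v(S^3)$. It consists of the lifts
of elements of $\Diff_v(M)$ to the universal cover $S^3$, so there is an
exact sequence
\[
 1\longrightarrow\Gamma\longrightarrow N\xrightarrow{\ q\ }\Diff_v(M)
 \longrightarrow1 .
\]
Scalars commute with $\Gamma$, so $\rho_2$ takes values in $N$. The map
$(\rho_2)_*:H_3^{\gr}(\mu)\to H_3^{\gr}(N)$ is injective, because its
composite into $H_3^{\gr}(\Diff_v(S^3))$ is injective by
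Theorem~\ref{main1}.

By the Hochschild--Serre spectral sequence \cite[VII.6]{Bro}, the kernel
of $q_*$ on $H_3^{\gr}(N)$ has a filtration whose three quotients are
subquotients of
\[
 H_{3-j}\bigl(\Diff_v(M);H_j^{\gr}(\Gamma)\bigr),\qquad j=1,2,3 .
\]
Each of these groups is killed by $|\Gamma|$. Hence the kernel of
$(q\circ\rho_2)_*$ on $H_3^{\gr}(\mu)\cong\Q/\Z$ is killed by
$|\Gamma|^3$, and \eqref{eq:finite} applies.
\end{proof}

\section{Applications to groups of symplectomorphisms}\label{sec:symp}

Let $(M,\omega)$ be as in Theorem~\ref{main3}, of dimension $2n$ and
oriented by $\omega^n$. Rescaling $\omega$ does not change
$\Diff_\omega(M)$, so we may assume that $[\omega]=c_1(M)$ in $H^2(M;\R)$.

\subsection{An integral characteristic class}

Let $\pi:E\to B$ be an $M$-bundle over a connected base whose structure
group preserves $\omega$. The structure group will be either a discrete
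group or the circle. For $a\in H^2(E)$, with integer or real coefficients,
put
\[
 k_i(a)=\pi_!(a^{n+i})\in H^{2i}(B),\qquad
 \kappa(a)=2(n+1)\,k_0(a)k_2(a)-(n+2)\,k_1(a)^2 .
\]
The vertical tangent bundle $V$ is a symplectic vector bundle, so it has an
integral first Chern class. We define
\[
 \kappa_E=\kappa\bigl(c_1(V)\bigr)\in H^4(B;\Z).
\]
This class is natural under pullback of bundles.

\begin{lem}\label{lem:kappa}
Suppose that $E\to B$ is a smooth bundle over a manifold, and that
$\Omega$ is a closed $2$-form on $E$ that restricts to $\omega$ on the
fibers. Then $\kappa_E=\kappa([\Omega])$ in $H^4(B;\R)$.
\end{lem}

\begin{proof}
Since $H^1(M;\R)=0$, the Serre spectral sequence gives an exact sequence
$H^2(B;\R)\to H^2(E;\R)\to H^2(M;\R)$. Hence $c_1(V)=[\Omega]+\pi^*b$ for
some $b\in H^2(B;\R)$. Write $k_i=k_i([\Omega])$. By the projection
formula, replacing $[\Omega]$ by $[\Omega]+\pi^*b$ leaves $k_0$ unchanged
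and replaces $k_1$ and $k_2$ by
\[
 k_1+(n+1)k_0b
 \qquad\text{and}\qquad
 k_2+(n+2)k_1b+\tbinom{n+2}{2}k_0b^2 .
\]
Both $2(n+1)k_0k_2$ and $(n+2)k_1^2$ then increase by
\[
 2(n+1)(n+2)\,k_0k_1b+(n+1)^2(n+2)\,k_0^2b^2,
\]
so their difference does not change.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}

\begin{proof}[Proof of Theorem~\ref{main3}]
Put $G=\Diff_\omega(M)$, and let $c=\kappa_E\in H^4(BG)$ be the class of
the universal flat bundle. Let $\rho:\mu\to G$ be the restriction of the
given circle action.

\smallskip\noindent
\textbf{Step 1: $c$ is numerically trivial.}
For a map $f:X\to BG$ from a $4$-manifold, apply Lemma~\ref{lem:kappa} to
$E_X$ with $\Omega=\widetilde\omega$. In flat charts we see that
$\widetilde\omega^{\,n+1}=0$. Hence $k_1([\Omega])$ and $k_2([\Omega])$
vanish, and $f^*c=0$ in $H^4(X;\R)$.

\smallskip\noindent
\textbf{Step 2: $\rho^*c=kx^2$ with $k\neq0$.}
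The bundle $\rho^*E$ is pulled back from the $M$-bundle over
$B\U(1)=\C P^\infty$ associated with the circle action. The group
$H^4(\C P^\infty)\cong\Z$ is detected on $\C P^2$, and its positive
generator pulls back to $x^2$. Therefore $\rho^*c=kx^2$, where
\[
 k=\langle\kappa_{E'},[\C P^2]\rangle,\qquad
 E'=(S^5\times M)/\U(1)\longrightarrow\C P^2 .
\]
We compute $k$ with Sternberg's coupling form \cite{Ste}.

Let $\xi=(\xi_S,\xi_M)$ be the vector field, with flow of period $1$, that
generates the action on $S^5\times M$. Choose an invariant $1$-form
$\theta$ on $S^5$ with $\theta(\xi_S)=1$. Then $d\theta$ descends to a
form $F$ on $\C P^2$ with $\int F^2=1$. Since $H^1(M;\R)=0$, there is a
function $h$ on $M$ with $\iota_{\xi_M}\omega=dh$ and
$\int_Mh\,\omega^n=0$. It is invariant, because
$dh(\xi_M)=\omega(\xi_M,\xi_M)=0$. It is not identically zero, because the
action is nontrivial.

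The form $\Omega_0=\omega+dh\wedge\theta$ on $S^5\times M$ is invariant and
satisfies $\iota_\xi\Omega_0=0$, so it descends to $E'$. Hence so does the
closed form
\[
 \Omega=\omega+d(h\theta)=\Omega_0+h\,\pi^*F .
\]
Both $\Omega_0$ and $\Omega$ restrict to $\omega$ on the fibers. The
vectors tangent to $S^5$ and killed by $\theta$ lie in the kernel of
$\Omega_0$, and they project onto a complement of $V$ in $TE'$. Thus
$\Omega_0^{\,n+1}=0$. In the binomial expansion of $\Omega^{n+i}$, only the
term containing $\Omega_0^{\,n}$ can then have a nonzero fiber integral,
and
\[
 k_i([\Omega])=\binom{n+i}{i}\Bigl(\int_Mh^i\,\omega^n\Bigr)[F]^i .
\]
In particular $k_1([\Omega])=0$, and Lemma~\ref{lem:kappa} gives
\[
 k=(n+1)^2(n+2)\int_M\omega^n\int_Mh^2\,\omega^n>0 .
\]

\smallskip\noindent
\textbf{Step 3: conclusion.}
By Lemma~\ref{lem:detect}, $\widehat c\circ\rho_*=k\varepsilon$. So the
kernel of $\rho_*:H_3^{\gr}(\mu)\to H_3^{\gr}(G)$ is killed by $k$, and its
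image is isomorphic to $\Q/\Z$ by \eqref{eq:finite}.

Finally, $\C P^n$ and $\C P^1\times\C P^1$ are simply connected and admit
nontrivial linear circle actions. The class $c_1(\C P^n)$ is $n+1$ times
the hyperplane class, hence a positive multiple of $[\omega_n]$. The same
proportionality holds for $\C P^1\times\C P^1$, because the two factors
have equal area. These manifolds therefore satisfy the hypotheses.
\end{proof}

\begin{thebibliography}{Mar20}
\small

\bibitem[Bot]{Bott}
R.~Bott, \emph{On a topological obstruction to integrability},
Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 127--131.

\bibitem[Bro]{Bro}
K.~S.~Brown, \emph{Cohomology of Groups},
Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CS]{CS}
J.~Cheeger and J.~Simons, \emph{Differential characters and geometric
invariants}, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem[GRW]{GRW}
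S.~Galatius and O.~Randal-Williams, \emph{Algebraic independence of
topological Pontryagin classes}, arXiv:2208.11507.

\bibitem[JK]{JK}
T.~Januszkiewicz and J.~K\c{e}dra, \emph{Characteristic classes of smooth
fibrations}, arXiv:math/0209288.

\bibitem[Kas]{Kas}
R.~Kasagawa, \emph{A second cohomology class of the symplectomorphism
group with the discrete topology}, Algebr. Geom. Topol. \textbf{18}
(2018), 187--219.

\bibitem[Mar20]{Mar1}
S.~Maruyama, \emph{Group cocycles on the volume-preserving diffeomorphism
group}, arXiv:2012.03701.

\bibitem[Mar26]{Mar2}
S.~Maruyama, \emph{Weak boundedness of characteristic classes for foliated
sphere bundles}, arXiv:2612.03386.

\bibitem[Mil]{Mil}
J.~Milnor, \emph{On the homology of Lie groups made discrete},
Comment. Math. Helv. \textbf{58} (1983), 72--85.

\bibitem[MS]{MS}
J.~Milnor and J.~Stasheff, \emph{Characteristic Classes},
Ann. of Math. Studies 76, Princeton Univ. Press, 1974.

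\bibitem[Mor]{Mor}
S.~Morita, \emph{Geometry of Characteristic Classes},
Transl. Math. Monographs 199, Amer. Math. Soc., 2001.

\bibitem[Nos]{Nos}
T.~Nosaka, \emph{Chern--Simons-type $3$-cocycles and $\Q/\Z$-torsion in
the third homology of discrete diffeomorphism groups}, arXiv:2601.07230.

\bibitem[Rez]{Rez}
A.~Reznikov, \emph{Characteristic classes in symplectic topology},
Selecta Math. (N.S.) \textbf{3} (1997), 601--642; arXiv:dg-ga/9503007.

\bibitem[Ste]{Ste}
S.~Sternberg, \emph{Minimal coupling and the symplectic mechanics of a
classical particle in the presence of a Yang--Mills field},
Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 5253--5254.

\bibitem[Tho]{Thom}
R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}

\end{document}
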